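# Order-Invariant Asymmetric Priors for Large Bayesian VARs: Polynomial-Time Inference with and without Stochastic Volatility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Users of large Bayesian VARs want cross-variable shrinkage, results that do not depend on the order of the variables, and reliable computation. The natural conjugate prior lacks the first property, and the asymmetric conjugate prior of Chan (2022) lacks the second. We construct a conjugate prior with all three. Its posterior is log-concave for every dataset, so independent draws and the marginal likelihood can be obtained to any prescribed accuracy in polynomial time. The construction extends to full multivariate stochastic volatility, through a stationary, order-invariant process with exact inverse-Wishart marginals, arbitrary persistence and a log-concave path distribution. The shrinkage is placed on structural-form coefficients. We show that it cannot be moved to the reduced form: every nondegenerate prior with Litterman's reduced-form cross-variable shrinkage has a marginal likelihood that is NP-hard to approximate.

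Keywords: shrinkage prior, order invariance, stochastic volatility, marginal likelihood, log-concavity

JEL classifications: C11, C32, C55, C63

## 1 Introduction

Since Bańbura, Giannone and Reichlin (2010), macroeconomists have routinely fitted vector autoregressions (VARs) to dozens of series, using the shrinkage ideas of Litterman (1986). One of these ideas is that lags of other variables should be shrunk harder than own lags. The natural conjugate prior cannot express this belief, so practitioners have had to choose between the belief and easy computation (Carriero, Clark and Marcellino, 2015).

Chan (2022) obtains both by placing independent normal-inverse-gamma priors on the equations of a recursive system. His prior on the error covariance matrix is order-invariant. Once own and other lags are shrunk differently, however, the prior on the VAR coefficients is not. He closes with two problems: to find comparable samplers under stochastic volatility, and to build an order-invariant volatility model from his representation of the inverse-Wishart prior.

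Later work has addressed parts of this agenda. Arias, Rubio-Ramírez and Shin (2023) show that ordering affects forecasts. Chan, Koop and Yu (2024) and Wu and Koop (2026) propose order-invariant specifications, and Wu and Koop (2023) treat the ordering as unknown. Carriero, Chan, Clark and Marcellino (2022) and Chopin, Fulop, Huo and Simoni (2026) simulate Cholesky volatility models under reduced-form Minnesota priors. These methods rely on Markov chains whose cost per iteration is known. To our knowledge, none has a polynomial bound on the number of iterations. The closest guarantee, by Ekvall and Jones (2021), is geometric ergodicity for homoscedastic VARs of fixed dimension. The Wishart discount models descending from Uhlig (1997) are tractable, but they keep the Kronecker structure that excludes cross-variable shrinkage.

We give three results. First, we construct an order-invariant conjugate prior with arbitrary cross-variable shrinkage and an inverse-Wishart marginal. Posterior simulation and marginal likelihood estimation take polynomial time on every dataset (Theorems 1 and 2). When the sample size exceeds a constant multiple of the number of variables $n$, an independent draw of the covariance matrix costs about $n^5$ operations, whatever the data and the lag length.

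Second, we obtain polynomial-time inference when the whole covariance matrix varies over time (Theorem 3). This addresses both of Chan's problems in one model. The main step is a volatility process whose marginals are exactly inverse-Wishart and whose entire path has a log-concave distribution.

Third, we identify a limit to what any prior can achieve. Like Chan, we shrink structural-form coefficients. If one insists on reduced-form cross-variable shrinkage, the marginal likelihood is NP-hard to approximate, whatever the functional form of the prior (Theorem 4).

Section 2 treats the homoscedastic VAR and Section 3 adds stochastic volatility. Section 4 concerns reduced-form shrinkage, and Section 5 lists open questions. Proofs are collected in the appendices.

## 2 Bayesian VARs and Order-Invariant Conjugate Priors

Consider the $n$-variable VAR with $p$ lags
$$
y_t=Bx_t+u_t,\qquad u_t\sim\mathcal N(0,\Sigma),\qquad t=1,\dots,T,
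$$
where $x_t=(1,y_{t-1}',\dots,y_{t-p}')'$ has length $k=np+1$ and $B=(b,B_1,\dots,B_p)$. Let $Y$ and $X$ have rows $y_t'$ and $x_t'$.

We write $|\cdot|$ for the determinant, $\|\cdot\|$ for the spectral norm and $\|\cdot\|_F$ for the Frobenius norm. The symmetric $n\times n$ matrices form a Euclidean space $\mathcal S$ of dimension $d=n(n+1)/2$ under $\|\cdot\|_F$. The positive definite cone is $\mathcal P\subset\mathcal S$.

### 2.1 The Bayesian VAR in Symmetric Structural Form

Let $A=\Sigma^{-1/2}\in\mathcal P$ be the symmetric root, and let $F=AB$. Then
$$
Ay_t=Fx_t+\varepsilon_t,\qquad \varepsilon_t\sim\mathcal N(0,I).
$$
This is a one-to-one change of parameters, so any identification scheme can be applied afterwards. With $a_i'$ and $f_i'$ denoting the rows of $A$ and $F$, the likelihood is
$$
p(y\mid A,F)=(2\pi)^{-nT/2}|A|^T\exp\Big(-\tfrac12\sum_{i=1}^n\|Ya_i-Xf_i\|^2\Big).\tag{1}
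$$
It is log-concave in $(A,F)$. Gaining concavity from an inverse scale goes back to Olsen (1978), and Barratt and Boyd (2023) use a triangular multivariate version. A symmetric $A$ keeps the concavity without selecting an ordering.

### 2.2 Order-Invariant Asymmetric Conjugate Priors

Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $A$, and put $J(A)=\prod_{i<j}(\lambda_i+\lambda_j)$. For $\nu\ge n$ and a positive definite quadratic form $Q$ on $\mathcal S$, define the density
$$
\pi_{\nu,Q}(A)=\frac{|A|^{\nu-n}J(A)\,e^{-Q(A)/2}}{Z(\nu,Q)},\qquad A\in\mathcal P.\tag{2}
$$
Our family of priors is
$$
A\sim\pi_{\nu,Q}\ \text{ with }\ Q(A)=\sum_i a_i'S_ia_i,\qquad (f_i\mid A)\sim\mathcal N(M_ia_i,V_i)\ \text{ independently},\tag{3}
$$
where $S_i$ and $V_i$ are positive definite and $M_i$ is $k\times n$. The conditional prior on $F$, and the device of integrating it out equation by equation, are due to Sims and Zha (1998).

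The *baseline prior* is specified as follows. Divide each variable by a scale, for example one proportional to the residual standard deviation of a univariate autoregression, and set $S_i=I$. Set $M_i=M$, where $M'$ is the coefficient matrix of white noise or of independent random walks. Let $V_i$ be diagonal, with entry $\kappa_1/l^2$ for the $l$-th own lag, $\kappa_2/l^2$ for the $l$-th lag of any other variable, and $\kappa_3$ for the intercept.

**Proposition 1.** *Under the baseline prior, $\Sigma\sim\mathcal{IW}(\nu,I)$, and the joint law of $(B,\Sigma)$ is invariant to reordering the variables. If $\kappa_1=\kappa_2$, it is the natural conjugate prior. In general $\mathbb E(B\mid\Sigma)=M'$ and*
$$
\operatorname{Var}\big((B_l)_{ij}\mid\Sigma\big)=l^{-2}\Big[\kappa_2\Sigma_{ii}+(\kappa_1-\kappa_2)\big((\Sigma^{1/2})_{ij}\big)^2\Big].\tag{4}
$$

Appendix B contains the proof. For diagonal $\Sigma$, (4) gives the Minnesota variances. The structural-form prior of Chan (2022) satisfies (4) with the Cholesky factor in place of $\Sigma^{1/2}$. It therefore gives extra variance to lags of earlier variables and none to lags of later ones, which makes it order-dependent.

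### 2.3 Posterior Distribution and Efficient Sampling

Define $K_i=V_i^{-1}+X'X$, $\ \widehat M_i=K_i^{-1}(V_i^{-1}M_i+X'Y)$ and
$$
\widehat S_i=S_i+(Y-XM_i)'(I+XV_iX')^{-1}(Y-XM_i),\qquad \widehat Q(A)=\sum_i a_i'\widehat S_ia_i.\tag{5}
$$

**Proposition 2.** *The family (3) is conjugate:*
$$
(A\mid y)\sim\pi_{\nu+T,\widehat Q},\qquad (f_i\mid A,y)\sim\mathcal N(\widehat M_ia_i,K_i^{-1})\ \text{ independently}.
$$
*The posterior of $(A,F)$ is log-concave for every dataset.*

The proof is in Appendix B. As in Chan (2022), each $K_i$ is factored only once, after which a draw of $F$ given $A$ costs $O(nk^2)$. It remains to draw $A$.

An *$\epsilon$-draw* is a random variable whose law is within total variation distance $\epsilon<1/2$ of the target. We count arithmetic operations, charging $O(n^3)$ for an $n\times n$ eigendecomposition. Put
$$
N=T+\nu-n,\qquad r=\max(\kappa_1/\kappa_2,\ \kappa_2/\kappa_1),\qquad \Lambda=\max_i\|\widehat S_i\|.
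$$
The notation $\widetilde O$ suppresses powers of $\log(Nr/\epsilon)$.

**Theorem 1.** *Assume the baseline prior, and let the matrices $\widehat S_i$ be given.*

*(a) For every dataset, an $\epsilon$-draw from $p(A\mid y)$ can be generated in time polynomial in $n$, $N$, $\log\Lambda$ and $\log(1/\epsilon)$.*

*(b) There is an absolute constant $C$ such that, if $N\ge C(n+\log(r/\epsilon))$, the following holds for every dataset. A set-up phase of $\widetilde O(n^{13/2}N^{1/2})$ operations succeeds with probability at least $1-\epsilon$. Given a successful set-up, independent $\epsilon$-draws cost $\widetilde O(n^5)$ each.*

Appendix C proves the theorem. The bounds in (b) are unaffected by unit roots, collinearity, misspecification or $k>T$. The reason is that, after a linear change of variables, the posterior is close to a density whose negative logarithm has condition number at most 20.

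Each draw uses $\widetilde O(n)$ gradient evaluations of cost $O(n^4)$. The sampler of Chen, Chewi, Lu and Zhang (2026) would lower their expected number to $\widetilde O(n^{2/5})$. For comparison, one iteration of the textbook Gibbs sampler under the independent Minnesota prior costs $O(n^6p^3)$.

### 2.4 The Marginal Likelihood

The calculation behind Proposition 2 also gives
$$
p(y)=(2\pi)^{-nT/2}\prod_{i=1}^n\big(|V_i||K_i|\big)^{-1/2}\;\frac{Z(\nu+T,\widehat Q)}{Z(\nu,Q)}.\tag{6}
$$
If all $S_i$ equal $S$, then
$$
Z(\nu,Q)=2^{n(n-1)/4+n\nu/2-n}\,\Gamma_n(\nu/2)\,|S|^{-\nu/2}.\tag{7}
$$
Under the baseline prior, only $Z(\nu+T,\widehat Q)$ lacks a closed form.

**Theorem 2.** *Assume the baseline prior, and let the $\widehat S_i$ and $|K_i|$ be given. For every dataset, $p(y)$ can be estimated within a factor $1\pm\epsilon$, with probability at least $3/4$, in time polynomial in $n$, $N$, $\log\Lambda$ and $1/\epsilon$. Under the condition of Theorem 1(b), the set-up phase and $\widetilde O(nN/\epsilon^2)$ draws of cost $\widetilde O(n^5)$ suffice.*

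The proof is in Appendix C. Taking the median of repeated runs makes the failure probability exponentially small. Shrinkage parameters and lag lengths on a grid can therefore be selected, or averaged over, with controlled error.

## 3 Extension to Stochastic Volatility

We now let the structural parameters move:
$$
A_ty_t=F_tx_t+\varepsilon_t,\qquad F_t=A_tM'+\Xi_t,\qquad \Sigma_t=A_t^{-2}.\tag{8}
$$
The $\varepsilon_t$ are independent $\mathcal N(0,I)$ shocks. The rows of $\Xi_t$ are mutually independent, mean-zero Gaussian processes, independent of $(A_t)$. In the leading case $\Xi_t$ is constant over time and its rows are $\mathcal N(0,V_i)$. One may also add random-walk increments with covariance matrices of the same Minnesota form. In both cases the prior on $(\Xi_t)$ is order-invariant.

Stationary Wishart and inverse-Wishart processes are well known (Bru, 1991; Fox and West, 2011). We need one for which the joint density of $(A_1,\dots,A_T)$ is log-concave, and log-concave marginals do not ensure this. We use the Langevin diffusion of the density (2). Put $\alpha=\nu-n$ and
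$$
\psi(A)=|A|^{\alpha/2}J(A)^{1/2}e^{-\|A\|_F^2/4},
$$
so that $\psi^2$ is proportional to the baseline prior density of $A$. With $\beta$ a standard Brownian motion on $\mathcal S$, let
$$
dA(s)=\nabla\log\psi(A(s))\,ds+d\beta(s),\qquad A(0)\sim\pi_{\nu,\|\cdot\|_F^2},\qquad A_t=A((t-1)\tau).\tag{9}
$$
The parameter $\nu$ governs the size of volatility movements and $\tau$ governs their speed.

**Theorem 3.** *Let $\tau>0$ and $\nu\ge n+1+\sqrt{2n-1}$.*

*(a) The solution of (9) never leaves $\mathcal P$. The sequence $(\Sigma_t)$ is a stationary, reversible, order-invariant Markov chain with $\Sigma_t\sim\mathcal{IW}(\nu,I)$. The autocorrelation of $\operatorname{tr}\Sigma_t^{-1}$ at lag $l$ is $e^{-\tau l}$.*

*(b) The prior density of $(A_1,\dots,A_T)$ is log-concave. For every dataset, the joint posterior of all the $A_t$ and $F_t$ in (8) is log-concave.*

*(c) For every dataset, one can generate an $\epsilon$-draw from this posterior, and estimate $p(y)$ within a factor $1\pm\epsilon$ with probability at least $3/4$. Both take time polynomial in $n$, $p$, $T$, $\nu$, $\tau+1/\tau$, $\max_t\|y_t-M'x_t\|$ and $1/\epsilon$.*

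Appendix D gives the proof. The path law of (9) is Brownian motion reweighted by the potential $W=\Delta\psi/\psi$, and a convex potential yields a log-concave law (Brascamp and Lieb, 1976). The factor $J$ that produces the inverse-Wishart marginal also cancels the leading cross terms in $W$. What remains is convex exactly when $\alpha(\alpha-2)\ge2(n-1)$.

The condition on $\nu$ places no limit on persistence. It allows a stationary standard deviation of the log error variances of up to about 0.56 when $n=15$, and about 0.36 when $n=100$.

Two features of the result should be kept in mind. The reduced-form coefficients $B_t=M'+A_t^{-1}\Xi_t$ move with volatility, so (8) is a time-varying parameter VAR. In the leading case, $(B_t,\Sigma_t)$ has the baseline prior at every date. Also, the polynomial in (c) has high degree, and we have not tried to reduce it.

## 4 The Limits of Reduced-Form Shrinkage

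By (4), sending $\kappa_2$ to zero does not remove the reduced-form coefficients on other variables' lags when the errors are correlated. The same holds for the priors of Chan (2022). We now ask whether some other tractable prior could remove them.

It suffices to take $p=1$. A family of priors on $(b,B_1,\Sigma)$, indexed by $n\ge2$ and $\kappa\in(0,1)$, has *reduced-form cross-variable shrinkage* if it meets two conditions.

- **(R1)** $\mathbb E[(B_1)_{ij}^2]\le\kappa$ for all $i\ne j$.
- **(R2)** There is a constant $c$, independent of $n$ and $\kappa$, with the following property. Take any $\eta\in(0,1/2)$, any $z\in[-1,1]^n$ and any $\Sigma_0$ with eigenvalues in $[1/(8n),1]$. Then $(b,\operatorname{diag}B_1,\Sigma)$ is entrywise within $\eta$ of $(0,z,\Sigma_0)$ with probability at least $\exp(-(n/\eta)^c)$.

Condition (R2) says that the prior does not all but exclude ordinary own-lag coefficients and error covariances. Neither normality, independence, conjugacy nor order invariance is assumed. The independent normal and inverse-Wishart Minnesota prior, with $\kappa_2=\kappa$, fixed $\kappa_1,\kappa_3$ and $\Sigma\sim\mathcal{IW}(n+2,I)$, is one example.

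**Theorem 4.** *Fix such a family and any $\theta\in(0,1)$. The input is a series $y_0,\dots,y_T$ with entries in $\{-1,0,1\}$ and a rational $\kappa$ written in binary.*

*(a) It is NP-hard to compute $\log p(y)$ within an additive error $T^\theta$.*

*(b) Unless $\mathrm{NP}=\mathrm{RP}$, no randomized polynomial-time algorithm produces a $1/4$-draw from the posterior of the signs of the own-lag coefficients.*

*If the off-diagonal elements of $B_1$ are marginally $\mathcal N(0,\kappa)$, both statements hold with $1/\kappa$ bounded by a polynomial in $n$.*

Appendix E contains the proof. It couples many copies of a bimodal two-equation likelihood, of the kind found by Drton and Richardson (2004). It then passes from optimization to posterior simulation by replicating the data, as in Tosh and Dasgupta (2019).

Unless $\mathrm P=\mathrm{NP}$, no such prior has a marginal likelihood formula that can be evaluated in polynomial time. This is a worst-case statement, and it does not say that existing samplers fail on typical data. It does rule out for these priors the guarantees on every dataset that Theorems 1 and 2 provide.

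## 5 Concluding Remarks and Future Research

Cross-variable shrinkage, order invariance and polynomial-time inference are compatible, even with full multivariate stochastic volatility. The symmetric structural form delivers all three. Reduced-form cross-variable shrinkage is incompatible with the last of them unless standard complexity conjectures fail.

Relative to Chan (2022), we give up exact draws and a closed-form marginal likelihood in exchange for order invariance and approximations with controlled error. The paper is theoretical, and the forecasting performance of these priors remains to be studied. Other open problems are to lower the degree of the polynomial in Theorem 3(c), to weaken its condition on $\nu$, and to allow each variable its own volatility persistence.

## Appendix A: Results Used in the Proofs

**(F1)** Marginals of log-concave functions are log-concave (Prékopa, 1973).

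**(F2)** A symmetric convex function of the eigenvalues is a convex function of the symmetric matrix (Davis, 1957).

**(F3)** Suppose a density on an open convex set is proportional to $e^{-U}$, with $\nabla^2U\succeq\Omega\succ0$. Then $\operatorname{Var}g\le\mathbb E[\nabla g'\Omega^{-1}\nabla g]$ for locally Lipschitz $g$ (Brascamp and Lieb, 1976).

**(F4)** Let $f$ be a log-concave function on $\mathbb R^m$ that can be evaluated pointwise. Suppose it vanishes outside a known ball of radius $R$, and $f\ge e^{-L}\sup f$ on a known ball of radius $R_0$. Then an $\epsilon$-draw from $f/\int f$ takes time polynomial in $m$, $L$, $\log(R/R_0)$ and $\log(1/\epsilon)$. Estimating $\int f$ within $1\pm\epsilon$, with probability at least $3/4$, takes time polynomial in these quantities and $1/\epsilon$ (Lovász and Vempala, 2006).

**(F5)** Suppose $I\preceq\nabla^2U\preceq20I$ on $\mathbb R^m$ and the minimizer of $U$ is known. Then a $\delta$-draw from the density proportional to $e^{-U}$ takes $\sqrt m\,\operatorname{polylog}(m/\delta)$ steps, each consisting of evaluations of $U$ and $\nabla U$ and vector arithmetic (Altschuler and Chewi, 2024).

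## Appendix B: Proofs of the Propositions

**Proof of Proposition 1.** The derivative of $A\mapsto A^2$ on $\mathcal S$ has eigenvalues $\lambda_i+\lambda_j$ for $i\le j$. Its determinant is therefore $2^n|A|J(A)$. Under the substitution $\Omega=A^2$, the Wishart kernel $|\Omega|^{(\nu-n-1)/2}e^{-\operatorname{tr}(S\Omega)/2}$ becomes
$$
2^n|A|^{\nu-n}J(A)\,e^{-\sum_ia_i'Sa_i/2}.
$$
Hence $\Sigma\sim\mathcal{IW}(\nu,S)$ when all $S_i=S$. The Wishart constant gives (7), where the factor $2^{n(n-1)/4}$ converts to Frobenius volume.

Write $F=AM'+\Xi$, so that $B=M'+\Sigma^{1/2}\Xi$. The entries of $\Xi$ are independent centered normals, independent of $A$. This gives the mean and (4). It also gives the Kronecker covariance $\Sigma\otimes V$ when all $V_i=V$.

Reordering by a permutation matrix $P$ sends $A$ to $PAP'$, which preserves its law. It sends $\Xi$ to $P\,\Xi\operatorname{diag}(1,I_p\otimes P')$. This map takes own lags to own lags, so it preserves the law of $\Xi$, and it fixes $M'$. $\square$

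**Proof of Proposition 2 and of (6).** Completing the square gives
$$
\begin{aligned}
&(f_i-M_ia_i)'V_i^{-1}(f_i-M_ia_i)+\|Ya_i-Xf_i\|^2\\
&\qquad=(f_i-\widehat M_ia_i)'K_i(f_i-\widehat M_ia_i)+a_i'(\widehat S_i-S_i)a_i .
\end{aligned}
$$
Multiplying (1) by (3) now yields the stated posterior, and integrating yields (6). By (F2), $\log|A|$ and $\log J(A)$ are concave on $\mathcal P$. The remaining terms of the log posterior are concave quadratics. $\square$

## Appendix C: Proofs of Theorems 1 and 2

Here $\pi_Q=\pi_{\nu+T,Q}$ has kernel $|A|^NJ(A)e^{-Q(A)/2}$ and normalizing constant $Z(Q)$. Let $\bar A$ be its mean and put $D=n(N+n)$. We identify a quadratic form with its symmetric operator.

**Lemma 1.** *For every positive definite $Q$, the variable $Q(A)$ is $\chi^2_D$ under $\pi_Q$. For $0<\rho\le1$,*
$$
\pi_Q\{(1-\rho)\bar A\preceq A\preceq(1+\rho)\bar A\}\ge1-2\cdot9^ne^{-N\rho^2/16}.
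$$

*Proof.* The function $|A|^NJ(A)$ is homogeneous of degree $D-d$. Polar coordinates for the norm $Q^{1/2}$ give the first claim.

Let $H=\bar A^{-1/2}A\bar A^{-1/2}$ and $\xi=v'Hv$ for a unit vector $v$, so that $\mathbb E\xi=1$. In a basis starting with $v$, the ratio $|H|/\xi$ is the determinant of a Schur complement. Schur complements are concave in the positive semidefinite order, so $|H|/\xi$ is log-concave. By (F1), the density of $\xi$ is $x^N$ times a log-concave function.

Let $\gamma$ be gamma distributed with shape and rate $N+1$. The density ratio $p_\xi/p_\gamma$ is log-concave, so $\{p_\xi\ge p_\gamma\}$ is an interval. We use the comparison argument of Whitt (1985). If the interval is unbounded, equality of masses and means forces $p_\xi=p_\gamma$. Otherwise, for convex $\phi$, take an affine $l$ with $\phi\le l$ on the interval and $\phi\ge l$ off it. Then
$$
\mathbb E\phi(\xi)-\mathbb E\phi(\gamma)=\int(\phi-l)(p_\xi-p_\gamma)\le0 .
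$$
Thus $\xi$ obeys the Chernoff bounds of $\gamma$, which give $\Pr(|\xi-1|>x)\le2e^{-Nx^2/4}$ for $0<x\le1$.

The unit sphere has a $1/4$-net of at most $9^n$ points, and $\|H-I\|$ is at most twice the maximum of $|v'Hv-1|$ over the net. Take $x=\rho/2$ and apply a union bound. $\square$

**Lemma 2.** *There is an absolute constant $C_1$ such that the following holds for every positive definite $Q$. Suppose $N\ge C_1(n+\log(1/\delta))$, and a matrix $A_0$ with $0.9\bar A\preceq A_0\preceq1.1\bar A$ is given. After $O(n^6)$ operations, each $\delta$-draw from $\pi_Q$ costs $n^5\operatorname{polylog}(N/\delta)$.*

*Proof.* Substitute $A=A_0^{1/2}HA_0^{1/2}$. Up to a constant, the negative log density of $H$ is
$$
\tfrac12Q^\circ(H)-N\log|H|+j(H),\qquad Q^\circ(H)=Q(A),\quad j(H)=-\log J(A).
$$
Let $\mathcal R_s=\{\|H-I\|\le s\}$. Lemma 1 with $\rho=0.1$ shows that $\mathcal R_{1/4}$ has probability at least $1-\delta/10$.

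*Bounds on $j$.* The gradient of $\log J$ commutes with $A$ and has eigenvalues $\sum_{l\ne i}(\lambda_i+\lambda_l)^{-1}$. It therefore lies between $0$ and $nA^{-1}$, so $\|\nabla j(H)\|\le n\|H^{-1}\|$.

Next write $A^\oplus=A\otimes I+I\otimes A$, so that $|A^\oplus|=2^n|A|J(A)^2$. The second derivative of $-\log|A^\oplus|$ in a direction $E$ is
$$
\big\|(A^\oplus)^{-1/2}E^\oplus(A^\oplus)^{-1/2}\big\|_F^2\le4n\,\|A^{-1/2}EA^{-1/2}\|_F^2,
$$
because $A^\oplus$ dominates both $A\otimes I$ and $I\otimes A$. Hence, for $H\succeq I/4$,
$$
\|\nabla j(H)\|\le4n,\qquad 0\preceq\nabla^2j(H)\preceq32n\,\mathrm{Id}.\tag{10}
$$

*A well-conditioned extension.* Let $\phi$ equal $-\log x$ on $[1/2,3/2]$, continued by its second-order Taylor polynomials at the endpoints. Then $4/9\le\phi''\le4$. Fix a $C^4$ spline $\chi:\mathbb R\to[1/4,2]$ with $\chi(x)=x$ on $[1/2,3/2]$ and $\chi-1$ compactly supported. On all of $\mathcal S$, define
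$$
U(H)=\tfrac12Q^\circ(H)+N\operatorname{tr}\phi(H)+j(\chi(H)).
$$
The eigenvalues of the Hessian of $\operatorname{tr}\phi(H)$ are divided differences of $\phi'$, so they lie in $[4/9,4]$.

Fourier inversion gives $\chi(H)=I+\int c(\omega)e^{i\omega H}d\omega$ with $\int(1+\omega^2)|c(\omega)|\,d\omega<\infty$. By Duhamel's formula, the first derivative of $e^{i\omega H}$ in direction $E$ has Frobenius norm at most $|\omega|\|E\|_F$. The second derivative has trace norm at most $\omega^2\|E\|_F^2$. The chain rule and (10) show that the Hessian of $j\circ\chi$ has norm $O(n)$. For large $C_1$ it follows that
$$
\tfrac14(Q^\circ+N\,\mathrm{Id})\preceq\nabla^2U\preceq5(Q^\circ+N\,\mathrm{Id}).\tag{11}
$$

*The extension changes the law little.* Let $\tilde\pi\propto e^{-U}$. On $\mathcal R_{1/2}$ it is proportional to the density of $H$, so
$$
\tilde\pi(\mathcal R_{1/2}\setminus\mathcal R_{1/4})\le(\delta/9)\,\tilde\pi(\mathcal R_{1/4}).
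$$
Apply (F3) to the 4-Lipschitz function $g=\min\{1,(2-4\|H-I\|)_+\}$:
$$
\tilde\pi(\mathcal R_{1/4})\,\tilde\pi(\mathcal R_{1/2}^c)\le\operatorname{Var}g\le\frac{64}{N}\,\tilde\pi(\mathcal R_{1/2}\setminus\mathcal R_{1/4}).
$$
For $N\ge64$ we get $\tilde\pi(\mathcal R_{1/2}^c)\le\delta/9$. The two laws are therefore within $\delta/4$ in total variation.

*Cost.* Factor the $d\times d$ matrix $Q^\circ+N\,\mathrm{Id}$ in $O(n^6)$ operations, and use the factor to change coordinates. By (11), the condition number is then at most 20. Evaluating $U$ and $\nabla U$ takes $O(n^4)$ operations for the linear maps and $O(n^3)$ for the spectral terms.

In the new coordinates the gradient at $H=0$ has norm $O(\sqrt{nN})$. Gradient descent reduces it below $\delta/10$ in $O(\log(N/\delta))$ steps. Subtracting the corresponding linear term from $U$ makes the last iterate the exact minimizer. By (F3) and Pinsker's inequality, this changes the law by at most $\delta/4$. Now apply (F5) with accuracy $\delta/2$, noting that $\sqrt d\le n$. $\square$

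**Proof of Theorem 1(a) and the first claim of Theorem 2.** We have $\|A\|_F^2\le\widehat Q(A)\le\Lambda\|A\|_F^2$. By Lemma 1, restricting to $\|A\|_F^2\le O(D+\log(1/\epsilon))$ removes mass at most $\epsilon/4$. The log kernel is bounded above by a polynomial in $n$ and $N$. On the ball of radius $\Lambda^{-1/2}/2$ around $\Lambda^{-1/2}I$, it is bounded below by minus a polynomial in $n$, $N$ and $\log\Lambda$. Apply (F4) and (6). $\square$

**Proof of Theorem 1(b) and the second claim of Theorem 2.** We anneal from a natural conjugate posterior, in the manner of Lovász and Vempala (2006).

Since $V_j\preceq rV_i$, equation (5) gives $\widehat S_i\preceq r\widehat S_j$ for all $i,j$. Put $Q_0(A)=\operatorname{tr}\big(A(\sum_i\widehat S_i)A\big)$, so that $\widehat Q\le Q_0\le nr\widehat Q$. The constant $Z(Q_0)$ is given by (7), and the root of a Wishart matrix is an exact draw from $\pi_{Q_0}$.

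Let $\gamma=1/(4\sqrt D)$ and $m_*=1+\lceil\gamma^{-1}\log(nr/\gamma)\rceil=\widetilde O(\sqrt{nN})$. Define
$$
Q_m=\widehat Q+(1-\gamma)^m(Q_0-\widehat Q)\quad(m<m_*),\qquad Q_{m_*}=\widehat Q .
$$
The differences $R_m=Q_m-Q_{m+1}$ satisfy $0\le R_m\le\gamma Q_m$.

For $s\in[0,2]$, put $Q_{m,s}=Q_m-sR_m$ and $\ell(s)=\log Z(Q_{m,s})$. Then $R_m\le2\gamma Q_{m,s}$. By (F3) and Lemma 1, with moments taken under $\pi_{Q_{m,s}}$,
$$
\ell''(s)=\operatorname{Var}\big(R_m(A)/2\big)\le\mathbb E\langle A,R_mQ_{m,s}^{-1}R_mA\rangle\le4\gamma^2D=\tfrac14 .
$$
Under $\pi_{Q_m}$, the weight $w_m=e^{R_m(A)/2}$ has mean $Z(Q_{m+1})/Z(Q_m)$, and
$$
\mathbb Ew_m^2/(\mathbb Ew_m)^2=e^{\ell(2)-2\ell(1)+\ell(0)}\le2.\tag{12}
$$

*Set-up.* Take $\delta=\epsilon^3/(10^4m_*^2)$. Since $\log m_*=O(\log(Nr))$, a large $C$ makes $N$ exceed any required multiple of $n+\log(1/\delta)$. Let $\bar A_m$ be the mean of $\pi_{Q_m}$, and let $\mathcal E_m=\{0.98\bar A_m\preceq A\preceq1.02\bar A_m\}$. By Lemma 1, $\pi_{Q_m}(\mathcal E_m^c)\le\delta$. By (12) and the Cauchy–Schwarz inequality, $\pi_{Q_{m+1}}(\mathcal E_m^c)\le\sqrt{2\delta}$.

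Hence $\mathcal E_m$ and $\mathcal E_{m+1}$ intersect. It follows that every point of $\mathcal E_m$ lies between $0.9\bar A_{m+1}$ and $1.1\bar A_{m+1}$. A $\delta$-draw at stage $m$ is thus a valid $A_0$ in Lemma 2 at stage $m+1$, except with probability $2\delta$. Passing through all stages costs $\widetilde O(m_*n^6)$ and fails with probability at most $2m_*\delta\le\epsilon/100$. Lemma 2 at the last stage proves Theorem 1(b).

*Marginal likelihood.* At each stage, average $w_m$ over $L=\lceil100m_*/\epsilon^2\rceil$ fresh draws. Multiply the averages together and by $Z(Q_0)$. With exact draws, the product is unbiased for $Z(\widehat Q)$. By (12), its relative variance is at most $(1+1/L)^{m_*}-1\le\epsilon^2/50$. Chebyshev's inequality bounds the failure probability by $1/50$. The set-up and the use of $\delta$-draws add at most $\epsilon/100+m_*L\delta<1/20$. $\square$

## Appendix D: Proof of Theorem 3

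We first compute the potential. Cancellations of this kind are familiar from Calogero–Moser systems (Olshanetsky and Perelomov, 1983).

**Lemma 3.** *On $\mathcal P$, the function $W=\Delta\psi/\psi$ equals $W_0+\|A\|_F^2/4-n\nu/2$, where*
$$
W_0(A)=\frac{\alpha(\alpha-2)}4\sum_i\frac1{\lambda_i^2}-\frac12\sum_{i<j}\frac1{(\lambda_i+\lambda_j)^2}.
$$
*It is convex if and only if $\alpha(\alpha-2)\ge2(n-1)$. In that case $0\le W_0(A+\delta I)\le W_0(A)$ for all $\delta\ge0$.*

*Proof.* For a smooth symmetric function $g$ of the eigenvalues,
$$
\|\nabla g\|_F^2=\sum_i(\partial_ig)^2,\qquad \Delta g=\sum_i\partial_i^2g+\sum_{i<j}\frac{\partial_ig-\partial_jg}{\lambda_i-\lambda_j},
$$
with ties handled by continuity. Let $b_{ij}=(\lambda_i+\lambda_j)^{-1}$ and
$$
\omega_1=\sum_i\lambda_i^{-2},\quad\omega_2=\sum_{i<j}(\lambda_i\lambda_j)^{-1},\quad\omega_3=\sum_{i<j}b_{ij}^2,\quad\omega_4=\sum_{i<j}\sum_{l\ne i,j}b_{il}b_{jl}.
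$$
Take $g=\log(|A|^{\alpha/2}J^{1/2})$, so that $\partial_ig=\alpha/(2\lambda_i)+\frac12\sum_{j\ne i}b_{ij}$. Using $b_{ij}(\lambda_i^{-1}+\lambda_j^{-1})=(\lambda_i\lambda_j)^{-1}$, we find
$$
\begin{aligned}
\sum_i\partial_i^2g&=-\tfrac\alpha2\omega_1-\omega_3,\\
\sum_{i<j}\frac{\partial_ig-\partial_jg}{\lambda_i-\lambda_j}&=-\tfrac\alpha2\omega_2-\tfrac12\omega_4,\\
\sum_i(\partial_ig)^2&=\tfrac{\alpha^2}4\omega_1+\tfrac\alpha2\omega_2+\tfrac12\omega_3+\tfrac12\omega_4 .
\end{aligned}
$$
The three lines sum to $W_0$. The Gaussian factor in $\psi$ adds $-\langle\nabla g,A\rangle-d/2+\|A\|_F^2/4$. Homogeneity gives $\langle\nabla g,A\rangle=\alpha n/2+n(n-1)/4$, and the formula for $W$ follows.

As a function of the eigenvalues, $W_0$ has second derivative in the direction $(\lambda_i^2z_i)_i$ equal to
$$
\frac{3\alpha(\alpha-2)}2\sum_iz_i^2-3\sum_{i<j}\frac{(\lambda_i^2z_i+\lambda_j^2z_j)^2}{(\lambda_i+\lambda_j)^4}.
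$$
By Cauchy–Schwarz, each fraction in the last sum is at most $z_i^2+z_j^2$. The expression is therefore nonnegative when $\alpha(\alpha-2)\ge2(n-1)$, and (F2) gives convexity.

If the inequality fails, take $z=(1,0,\dots,0)$ and make all ratios $\lambda_j/\lambda_1$, $j>1$, small. The expression is then negative. Scaling all eigenvalues toward zero leaves it unchanged and makes the contribution of $\|A\|_F^2/4$ negligible. So $W$ is not convex.

Finally, when the inequality holds, $\delta\mapsto W_0(A+\delta I)$ is convex and tends to zero. It is therefore nonincreasing and nonnegative. $\square$

The hypothesis of the theorem gives $\alpha\ge2$ and $\alpha(\alpha-2)\ge2(n-1)$. Write $W_+=W+n\nu/2\ge0$.

**Proof of (a).** The drift is smooth on $\mathcal P$, so (9) has a unique solution until it leaves every compact subset. For the generator $\mathcal L=\frac12\Delta+\langle\nabla\log\psi,\nabla\rangle$, the formulas above give
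$$
\mathcal L(-\log|A|)=\tfrac n2-\tfrac{\alpha-1}2\omega_1,\qquad \mathcal L\|A\|_F^2=n\nu-\|A\|_F^2.\tag{13}
$$
The function $\|A\|_F^2-\log|A|$ is nonnegative and has compact sublevel sets in $\mathcal P$. Its image under $\mathcal L$ is bounded above. Dynkin's formula and Markov's inequality then rule out exit in finite time.

Let $\mu$ be Wiener measure on paths over $[0,L]$, with the starting point distributed by Lebesgue measure. Apply Girsanov's theorem and Itô's formula up to the exit time of a compact set, and let the set increase to $\mathcal P$. The path law of (9) has $\mu$-density
$$
\frac{e^{n\nu L/4}}{Z(\nu,\|\cdot\|_F^2)}\;\psi(A(0))\,\psi(A(L))\exp\Big(-\frac12\int_0^LW_+(A(s))\,ds\Big)\mathbf 1\{A(s)\in\mathcal P\text{ for all }s\}.\tag{14}
$$
Both $\mu$ and (14) are invariant under time reversal, for every $L$. The process is therefore reversible and stationary. Both are also invariant under $A\mapsto PAP'$ for permutation matrices $P$. Proposition 1 identifies the marginal law. Since $\operatorname{tr}\Sigma_t^{-1}=\|A_t\|_F^2$, the second identity in (13) gives the autocorrelation. $\square$

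**Proof of (b).** Take $L=(T-1)\tau$ and a grid of mesh $\tau2^{-m}$. In (14), replace the integral by a Riemann sum. Replace the indicator by the condition that $A(s)\succeq\delta I$ at all grid points. By Lemma 3, the resulting unnormalized density of the grid values is log-concave. By (F1), so is its marginal at the $T$ observation dates.

This marginal equals $\psi(A_1)\psi(A_T)$, times a Gaussian kernel, times the expectation of a bounded functional of Brownian bridges. Paths are continuous and the constraint set is closed, so the functional converges pathwise as $m\to\infty$. Use dominated convergence for this limit, and then monotone convergence as $\delta\downarrow0$. The prior density of $(A_1,\dots,A_T)$ is thus a pointwise limit of log-concave functions.

The prior of $(\Xi_t)$ is Gaussian. With $v_t=y_t-M'x_t$, the likelihood is proportional to $\prod_t|A_t|\exp(-\frac12\|A_tv_t-\Xi_tx_t\|^2)$, which is log-concave. Since $F_t$ is linear in $(A_t,\Xi_t)$, the claim follows. $\square$

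**Proof of (c).** Given $(A_t)$, the posterior of $(\Xi_t)$ is Gaussian and can be drawn exactly. Holding the regressors fixed, let $C_i$ be the prior covariance matrix of the vector $((\Xi_tx_t)_i)_{t\le T}$. Let $z_i=((A_tv_t)_i)_{t\le T}$. Integrating out $(\Xi_t)$ leaves a known constant times $\prod_t|A_t|\,e^{-q/2}$, where
$$
0\le q=\sum_iz_i'(I+C_i)^{-1}z_i\le\sum_t\|A_tv_t\|^2.
$$
By (14), the posterior path law $\Pi$ is proportional to $w\,d\mu$, where
$$
w=\psi(A_1)\psi(A_T)\prod_t|A_t|\,\exp\Big(-\frac q2-\frac12\int_0^LW_+(A(s))\,ds\Big)
$$
on paths in $\mathcal P$, and $w=0$ otherwise. Moreover, $p(y)$ is a known multiple of $\int w\,d\mu$.

For a mesh $h$ dividing $\tau$, define $w_h$ by using the Riemann sum and requiring positive definiteness only at grid points. Let $\Pi_h$ be the probability law proportional to $w_h\,d\mu$. We compare the two laws in four steps. Below, $P$ denotes a polynomial in the quantities listed in the theorem. It may change from line to line and never depends on $h$.

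*Step 1: total mass.* Consider the paths that start within $1/4$ of $I$ and stay within $1/4$ of their starting point, in Frobenius norm. By the small-ball bound for Brownian motion, they have $\mu$-measure at least $e^{-P}$. On these paths $w,w_h\ge e^{-P}$. Both total masses are therefore at least $e^{-P}$.

*Step 2: size and oscillation.* Since $q\ge0$ and $W_+\ge0$, both weights are at most $e^Pe^{-\|A_1\|_F^2/8}\prod_t\|A_t\|_F^n$. Let $G$ be the law of Brownian motion started from $\mathcal N(0,4\,\mathrm{Id})$. Step 1, Cauchy–Schwarz and Gaussian moment bounds give
$$
\max\{\Pi(\mathcal E),\Pi_h(\mathcal E)\}\le e^P\,G(\mathcal E)^{1/2}\quad\text{for every event }\mathcal E.\tag{15}
$$
Gaussian tails then give a polynomial $R$ such that $\sup_s\|A(s)\|_F\le R$ with probability at least $1-\epsilon$ under both laws.

Under $G$, the path moves more than $\eta$ from the preceding grid value in some cell with probability at most $4d(L/h)e^{-\eta^2/(2dh)}$. By (15), this event has probability at most $\epsilon$ under both laws once $1/h$ exceeds a polynomial in $P$ and $1/\eta$.

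*Step 3: distance from the boundary.* Add the constant $\delta I$, with $0<\delta\le1$, to a path of positive weight whose norm is at most $R$. This shift preserves $\mu$. It does not decrease the determinants or $J$, and by Lemma 3 it does not increase $W_0$. It changes the quadratic terms by at most $\delta P$. Each weight is thus multiplied by at least $e^{-\delta P}$.

All grid values of the shifted path dominate $\delta I$. Under either law, the event that all grid values dominate $\delta I$ therefore has probability at least $e^{-\delta P}(1-\epsilon)$. With $\delta=\epsilon/P$, this is at least $1-2\epsilon$.

*Step 4: comparison.* Take $\eta\le\delta/2$. With probability at least $1-4\epsilon$ under both laws, the bounds of Steps 2 and 3 hold together. The whole path then lies in the convex set $\{A\succeq\delta I/2,\ \|A\|_F\le R\}$, on which $W_+$ has Lipschitz constant at most $P/\delta^3$. Hence
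$$
|\log w-\log w_h|\le LP\eta/\delta^3\le\epsilon
$$
for an inverse-polynomial $\eta$. With $1/h$ polynomial, $\Pi$ and $\Pi_h$ are within $O(\epsilon)$ in total variation, and the ratio of their total masses is $1+O(\epsilon)$.

Under $\Pi_h$, the grid values have an explicit log-concave kernel in dimension $d(L/h+1)$. Restrict each value to norm at most $R$, which removes mass at most $\epsilon$. On the ball of radius $1/2$ around the constant path $I$, the log kernel is within a polynomial of its supremum. Apply (F4) and rescale $\epsilon$. $\square$

## Appendix E: Proof of Theorem 4

We reduce from the maximum cut problem for simple graphs, which is NP-hard (Garey, Johnson and Stockmeyer, 1976). In this appendix $B$ stands for $B_1$.

**The data.** Take a graph on $m\ge2$ vertices and orient its edges arbitrarily. Set $n=2m$. Each vertex $v$ has two variables, with coordinate vectors $e_v$ and $\tilde e_v$. Define
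$$
S=\sum_v(e_v\tilde e_v'+\tilde e_ve_v'),\qquad C=\sum_{\text{edges }(u,v)}(e_ue_v'-e_ve_u'),\qquad \Phi=\tfrac34S+\zeta C .
$$
Here $\zeta=1/K$ and $K=c_1m^3$, where $c_1$ is a large absolute constant divisible by 4. Then $\|C\|_F\le m$ and $\|\Phi\|\le0.8$.

Start from $y_0=0$ and concatenate the following blocks, placing a zero vector after each.

1. For each vertex, use the alternating block $e_v,\tilde e_v,e_v,\dots,\tilde e_v,e_v$ with $3K/4$ copies of $\tilde e_v$.
2. For each edge $(u,v)$, use the block $e_v,e_u,-e_v$.
3. Add single coordinate vectors until every variable has been nonzero exactly $K$ times.

The last step is possible because $3K/4+2m\le K$. Pad with zeros to length $2nK$, append the negative of this series, and repeat the result up to a length $T$ chosen below. The sums of $y_t$ and of $y_{t-1}$ vanish, and
$$
\frac1T\sum_t y_ty_t'=\frac1T\sum_t y_{t-1}y_{t-1}'=\frac I{2n},\qquad\frac1T\sum_t y_ty_{t-1}'=\frac\Phi{2n}.
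$$

**The likelihood.** Put $G(B)=I-\Phi\Phi'+(B-\Phi)(B-\Phi)'\succeq I/4$ and $f(B)=\log|G(B)|$. Let $\ell$ be $-2/T$ times the log-likelihood. Then
$$
\ell=n\log2\pi+\log|\Sigma|+\operatorname{tr}\Big[\Sigma^{-1}\Big(bb'+\frac{G(B)}{2n}\Big)\Big]\ge c_n+f(B),\tag{16}
$$
where $c_n=n\log(\pi e/n)$. Equality holds at $b=0$ and $\Sigma=G(B)/(2n)$. The gradient $\nabla f=2G^{-1}(B-\Phi)$ has spectral norm at most 4 everywhere.

**Lemma 4.** *Let $D$ be diagonal, with entries $(x_v,z_v)$ at vertex $v$. Let $\operatorname{cut}(D)$ count the edges between $\{v:x_v\ge0\}$ and its complement. For large $c_1$,*
$$
f(D)\ge m\log\tfrac{63}{64}-\tfrac{32}{49}\zeta^2\operatorname{cut}(D)-\tfrac{\zeta^2}{100}.
$$
*If $x_v=z_v\in\{\pm8^{-1/2}\}$ for all $v$, the reverse inequality holds with $+\zeta^2/100$ as the last term.*

*Proof.* Write $G(D)=G_0+\zeta(DC-CD)$, where $G_0=I+D^2-\frac34(DS+SD)$ is block diagonal. Its block at $v$ has determinant
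$$
h_v=(1+x_v^2)(1+z_v^2)-\tfrac9{16}(x_v+z_v)^2=\tfrac{63}{64}+\big(x_vz_v-\tfrac18\big)^2+\tfrac7{16}(x_v-z_v)^2.\tag{17}
$$
From $(D-S)^2\succeq0$ we get $G_0\succeq(I+D^2)/4$. Hence $R=G_0^{-1/2}(DC-CD)G_0^{-1/2}$ satisfies $\|R\|_F\le8m$ for every $D$. Its trace is zero, because the diagonal blocks of $DC-CD$ vanish. Expanding $\log|I+\zeta R|$ gives, uniformly in $D$,
$$
f(D)=\sum_v\log h_v-\zeta^2\sum_{(u,v)}g_ug_v(x_u-x_v)^2+O(\zeta^3m^3),\qquad g_v=\frac{1+z_v^2}{h_v}.
$$
The sum over edges equals $\|R\|_F^2/2\le32m^2$.

If some $\log h_v$ exceeds $\log\frac{63}{64}+32\zeta^2m^2$, then $f(D)\ge m\log\frac{63}{64}-O(\zeta^3m^3)$. Otherwise, (17) shows that for each $v$ both $x_v$ and $z_v$ are within $O(\zeta m)$ of $\operatorname{sign}(x_v)8^{-1/2}$. In that case $g_v=8/7+O(\zeta m)$. Each cut edge contributes $32/49+O(\zeta m)$ to the sum, and each other edge contributes $O(\zeta m)$.

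In both cases the total error is $O(\zeta^3m^3)=O(\zeta^2/c_1)$, which proves the lower bound. At the special points every $h_v$ equals $63/64$, which gives the reverse inequality. $\square$

**From the likelihood to the posterior.** Let $k_*$ be the size of a maximum cut, and put
$$
\ell_*=c_n+m\log\tfrac{63}{64}-\tfrac{32}{49}\zeta^2k_*.
$$
Let $D_*$ be the special point of Lemma 4 for a maximum cut, and let $\Sigma_0=G(D_*)/(2n)$. The eigenvalues of $\Sigma_0$ lie in $[1/(8n),1]$.

Choose a rational $\eta=1/\operatorname{poly}(n)$ with two properties. First, $4n^2\eta\le\zeta^2/100$. Second, $\ell$ varies by at most $\zeta^2/100$ on the entrywise $\eta$-box around $(0,D_*,\Sigma_0)$. This is possible because the derivatives of $\ell$ are polynomially bounded near that point. Lemma 4, (16) and the bound on $\nabla f$ give three estimates.

- On the box, $\ell\le\ell_*+\zeta^2/50$.
- If $|B_{ij}|\le\eta$ for all $i\ne j$, then $\ell\ge\ell_*-\zeta^2/50$. If in addition the diagonal of $B$ does not encode a maximum cut, then $\ell\ge\ell_*+\zeta^2/2$.
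- Everywhere, $\ell\ge c_n-n\log4\ge\ell_*-2n$.

Since $\theta<1$, we can take $T$ polynomial in $n$, and divisible by $4nK$, such that
$$
T\zeta^2/100\ge(n/\eta)^c+T^\theta+10 .
$$
Take $\kappa=2^{-4nT}(\eta/n)^2$, which has polynomially many bits. By (R1) and Chebyshev's inequality,
$$
\Pr\big(|B_{ij}|>\eta\text{ for some }i\ne j\big)\le e^{-2nT}.\tag{18}
$$
For Gaussian marginals, $\kappa=\eta^2/(8nT)$ already gives (18).

By (R2) and (18), the box has prior probability at least $e^{-T\zeta^2/100}$. Integrating the three estimates against the prior yields
$$
e^{-T\zeta^2/50}\le e^{T\ell_*/2}\,p(y)\le e^{T\zeta^2/100}+e^{-nT}\le e^{T\zeta^2/50}.
$$
An approximation of $\log p(y)$ within $T^\theta$ therefore determines $T\ell_*/2$ within $0.03\,T\zeta^2$. Changing $k_*$ by one changes $T\ell_*/2$ by $\frac{16}{49}T\zeta^2$. So the approximation determines $k_*$, which proves (a).

The posterior probability that the own-lag signs do not encode a maximum cut is at most
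$$
e^{T\zeta^2/50}\big(e^{-T\zeta^2/4}+e^{-nT}\big)<1/100 .
$$
A $1/4$-draw would thus give a maximum cut with probability above $1/2$. The size of a cut can be checked directly, so this would imply $\mathrm{NP}=\mathrm{RP}$. This proves (b). $\square$
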